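# Sharp partial regularity for the three-dimensional Cahn–Hilliard equation with logarithmic potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is a long-standing open problem whether solutions of the three-dimensional Cahn–Hilliard equation with logarithmic potential can touch the pure phases ±1. We prove a partial regularity theorem of Caffarelli–Kohn–Nirenberg type for every weak solution, up to the boundary. The contact set has parabolic Hausdorff dimension at most 1, in a space-time of dimension 7. The points at which a pure phase is ever attained form a set of zero Newtonian capacity. The times at which one is attained form a set of zero 1/4-dimensional Hausdorff measure. The theorem allows a natural class of bounded controls, and in this class we construct a solution that attains all three dimension bounds. Thus strict separation, which holds for these controls in two dimensions, fails in three.

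## 1. Introduction

### 1.1. The problem

Let $\Omega\subset\mathbb R^3$ be a bounded, connected, smooth domain and let $Q=\Omega\times(0,T)$. We consider

$$
\partial_t\varphi=\Delta\mu,\qquad \mu=-\Delta\varphi+\beta(\varphi)-\kappa\varphi-g,\qquad \partial_n\varphi=\partial_n\mu=0\ \text{ on }\partial\Omega. \tag{1}
$$

Here $\kappa\ge0$, and $g$ is a control. The classical equation has $g=0$ and the Flory–Huggins nonlinearity

$$
\beta(s)=b\log\frac{1+s}{1-s},\qquad b>0. \tag{2}
$$

More generally, we assume that $\beta\in C^1(-1,1)$ is nondecreasing, $\beta(0)=0$, and

$$
|\beta(s)|\ge c_0\log\frac1{1-|s|}-C_0\qquad\text{for some }c_0,C_0>0. \tag{3}
$$

Let $H=L^2(\Omega)$, with norm $\|\cdot\|$, and $V=H^1(\Omega)$. Let $A:V\to V^*$ be $-\Delta$ with Neumann conditions. A *weak solution* is a pair

$$
\varphi\in L^2(0,T;V)\cap H^1(0,T;V^*),\qquad \mu\in L^2(0,T;V),
$$

with $|\varphi|<1$ a.e. and $\beta(\varphi)\in L^2(Q)$, which satisfies (1) in $V^*$ for a.e. $t$. Our controls belong to

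$$
\mathcal G=H^1(0,T;V^*)\cap L^\infty(Q).
$$

For such controls $\varphi$ is continuous on $\overline\Omega\times(0,T]$ (Lemma 2). Define the *contact set*

$$
\Sigma=\{(x,t)\in\overline\Omega\times(0,T]:|\varphi(x,t)|=1\}.
$$

Let $\Sigma_{\rm space}$ and $\Sigma_{\rm time}$ be its projections. The *instantaneous strict separation property* is the statement $\Sigma=\emptyset$.

This property is the basis of higher regularity and of optimal control theory for singular potentials. In its uniform form it is the hypothesis (GB) under which Colli, Gilardi and Sprekels differentiate the control-to-state maps of Caginalp and Cahn–Hilliard systems [4, 5]. For lack of it, optimality conditions for the non-viscous equation with logarithmic potential have been restricted to two dimensions; see, for example, [3].

### 1.2. Previous results

For $g=0$ the following is known.

- Weak solutions exist, and $\Sigma$ has Lebesgue measure zero (Elliott–Luckhaus [8], Debussche–Dettori [7]).
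- In one and two dimensions $\Sigma=\emptyset$ (Miranville–Zelik [14]; see Gal–Poiatti [10] for general potentials).
- In three dimensions $\Sigma_{\rm time}$ has Lebesgue measure zero [14], and solutions are uniformly separated from $\pm1$ for all large times (Abels–Wilke [1]).
- In three dimensions $\Sigma=\emptyset$ for modified models: with viscosity [14], with stronger algebraic singularities ([14], Londen–Petzeltová [12]), or with nonlocal energy (Poiatti [15]).

For (1)–(2) in three dimensions the problem is open; see [10, 11]. To my knowledge, no bound on the dimension of $\Sigma$ or of its projections was known. For a second-order liquid crystal flow with a singular potential, dimension bounds on individual time slices are proved in [18].

### 1.3. New results

We use the metric

$$
d\big((x,t),(x',t')\big)=|x-x'|+|t-t'|^{1/4},
$$

in which $Q$ has Hausdorff dimension 7.

**Theorem A.** *Assume (3), let $g\in\mathcal G$, and let $(\varphi,\mu)$ be any weak solution.*

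*(a) The set $\Sigma$ carries no nonzero finite Borel measure $\lambda$ with*

$$
\iint\frac{d\lambda(z)\,d\lambda(z')}{d(z,z')}<\infty. \tag{4}
$$

*In particular, $\dim_d\Sigma\le1$.*

*(b) The set $\Sigma_{\rm space}$ has zero Newtonian capacity. In particular, $\dim\Sigma_{\rm space}\le1$.*

*(c) $\mathcal H^{1/4}(\Sigma_{\rm time})=0$.*

**Theorem B.** *Let $\beta$ be given by (2), and let $\kappa,\Omega,T$ be arbitrary. There are a control $g\in\mathcal G$ and a weak solution with constant initial datum in $(-1,1)$ such that $\Sigma$ is a compact subset of $Q$, the functions $\varphi,\mu,g$ are smooth outside $\Sigma$, and*

$$
\dim_d\Sigma=1,\qquad \dim\Sigma_{\rm space}=1,\qquad \dim\Sigma_{\rm time}=\tfrac14 .
$$

Together these theorems determine the largest possible dimensions of the contact set and its projections in the class $\mathcal G$. Theorem A is already new for $g=0$. Theorem B shows that no proof of three-dimensional separation can apply to all of $\mathcal G$, although the two-dimensional proof does (see the remark after Lemma 4).

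Section 6 gives three applications: separation for all times outside a fixed set of zero capacity, partial regularity for the conserved Caginalp system, and first-order optimality conditions without (GB).

I do not decide whether $\Sigma=\emptyset$ when $g=0$, or when $g$ lies in the smaller class $H^1(0,T;H)\cap L^\infty(Q)$.

### 1.4. Idea of the proof

The known bounds on $\mu$, in $L^\infty_tH^1_x\cap L^2_tH^3_x$, contain no regularity in time. The equation for $\partial_t\mu$ involves the uncontrolled coefficient $\beta'(\varphi)$.

We avoid that equation. Convexity alone gives $\mu$ half a derivative in time, in a Besov sense, with values in $H^1$. Estimates of this kind for abstract gradient flows are due to Savaré [16].

At a contact point, averages of $\mu$ at scale $2^{-n}$ grow at least linearly in $n$. When integrated against a measure satisfying (4), the same averages turn out to be $o(n)$. This contradiction proves (a).

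Theorems A and B parallel the results of Caffarelli–Kohn–Nirenberg [2] and Scheffer [17] for the Navier–Stokes equations, but our proof uses no local energy inequality.

**Notation.** We write $\bar f$ for the spatial mean and $f_I$ for the time average over an interval $I$. The space $V_0$ consists of the elements of $V$ with zero mean. The operator $\mathcal N$ is the inverse of $A$ on mean-zero elements, and $\|f\|_*=\|\nabla\mathcal Nf\|$.

In Sections 2–4 we fix a weak solution and $\tau\in(0,T)$; constants may depend on both. We set

$$
v=\mu-\bar\mu=-\mathcal N\partial_t\varphi,\qquad G=g+\kappa\varphi,\qquad \Sigma^\tau=\Sigma\cap\{t\ge\tau\}.
$$

Finally, $\beta_n=\max\{-n,\min\{\beta,n\}\}$, extended by constants to a Lipschitz function on $\mathbb R$.

## 2. Regularity estimates

**Lemma 1.** *Suppose only that $g\in H^1(0,T;V^*)$. Then $v\in L^\infty(\tau,T;V)$ and $\partial_t\varphi\in L^2(\tau,T;V)$. Moreover, there is a finite Borel measure $\nu$ on $[\tau,T]$ such that, for every interval $I\subset[\tau,T]$,*

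$$
\frac1{|I|}\int_I\|v-v_I\|_V^2\,dt+\int_I\|\partial_t\varphi\|_V^2\,dt\le\nu(I). \tag{5}
$$

*Proof.* We have $G\in H^1(0,T;V^*)$. Let $\mathcal L$ be a set of times of full measure at which $\varphi$ is differentiable in $V^*$, $\varphi,\mu\in V$, $\beta(\varphi)\in H$, and (1) holds.

Let $D_h$ be the forward difference quotient in time. The function $y=D_h\varphi$ has zero spatial mean. By monotonicity of $\beta$,

$$
\frac12\frac d{dt}\|y\|_*^2+\|\nabla y\|^2\le\langle D_hG,y\rangle .
$$

Use the inequalities of Poincaré and Young, integrate, and let $h\to0$. For $s<t$ in $\mathcal L$ this gives

$$
\|\nabla v(t)\|^2+\int_s^t\|\nabla\partial_t\varphi\|^2\le\|\nabla v(s)\|^2+C_1\int_s^t\|\partial_tG\|_{V^*}^2 . \tag{6}
$$

The first two assertions follow.

Now let $\tau<s<t$ lie in $\mathcal L$. If $B_n$ is a primitive of $\beta_n$, its convexity gives

$$
\int_s^t\big(\beta_n(\varphi(\sigma))-\beta_n(\varphi(s)),\partial_t\varphi(\sigma)\big)\,d\sigma
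=\int_\Omega\Big[B_n(\varphi(t))-B_n(\varphi(s))-\beta_n(\varphi(s))\big(\varphi(t)-\varphi(s)\big)\Big]\ge0 .
$$

By dominated convergence, the left side remains nonnegative with $\beta$ in place of $\beta_n$. Also,

$$
\int_s^t\big(\nabla\varphi(\sigma)-\nabla\varphi(s),\nabla\partial_t\varphi(\sigma)\big)\,d\sigma=\tfrac12\|\nabla\varphi(t)-\nabla\varphi(s)\|^2\ge0 .
$$

Add these inequalities and use $A\varphi+\beta(\varphi)=\mu+G$ and $\partial_t\varphi=-Av$. We obtain

$$
\begin{aligned}
\int_s^t\big(\nabla v(\sigma)-\nabla v(s),\nabla v(\sigma)\big)\,d\sigma
&\le\int_s^t\langle G(\sigma)-G(s),\partial_t\varphi(\sigma)\rangle\,d\sigma\\
&\le\frac{t-s}2\int_s^t\big(\|\partial_tG\|_{V^*}^2+\|\partial_t\varphi\|_V^2\big).
\end{aligned} \tag{7}
$$

Twice the integrand on the left equals

$$
\|\nabla v(\sigma)-\nabla v(s)\|^2+\|\nabla v(\sigma)\|^2-\|\nabla v(s)\|^2 .
$$

By (6), we have $\|\nabla v(\sigma)\|^2\ge\|\nabla v(t)\|^2-C_1\int_s^t\|\partial_tG\|_{V^*}^2$ for a.e. $\sigma\in(s,t)$. Hence (7) yields

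$$
\frac1{t-s}\int_s^t\|\nabla v(\sigma)-\nabla v(s)\|^2\,d\sigma\le\omega(t)-\omega(s), \tag{8}
$$

where

$$
\omega(t)=-\|\nabla v(t)\|^2+\int_\tau^t\Big((C_1+1)\|\partial_tG\|_{V^*}^2+\|\partial_t\varphi\|_V^2\Big).
$$

By (6), $\omega$ is bounded on $\mathcal L\cap(\tau,T)$, and $\omega(t)-\omega(s)\ge\int_s^t\|\partial_t\varphi\|_V^2$. Thus $\omega$ defines a finite Stieltjes measure $d\omega$ on $(\tau,T)$.

The left side of (8) does not increase if $v(s)$ is replaced by the average $v_{(s,t)}$. Let $s$ and $t$ tend to the endpoints of $I$ from inside. Poincaré's inequality then gives (5) with $\nu=C\,d\omega$. ∎

The next lemma is standard. From now on $g\in\mathcal G$, so $G$ is bounded.

**Lemma 2.** *The quantities $|\bar\mu|$, $\|\beta(\varphi)\|_{L^6}$ and $\|\varphi\|_{W^{2,6}}$ are essentially bounded on $(\tau,T)$. Moreover,*

$$
|\varphi(z)-\varphi(z')|\le C\,d(z,z')\qquad\text{on }\overline\Omega\times[\tau,T]. \tag{9}
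$$

*Proof.* The mean $m=\bar\varphi$ is constant and lies in $(-1,1)$. Therefore $|\beta(s)|\le C\beta(s)(s-m)+C$ on $(-1,1)$. Testing $A\varphi+\beta(\varphi)=\mu+G$ with $\varphi-m$ gives

$$
\int_\Omega\beta(\varphi)(\varphi-m)\le\int_\Omega(v+G)(\varphi-m)\le C.
$$

So $\|\beta(\varphi)\|_{L^1}$ and $\bar\mu$ are bounded. Hence $\mu+G$ is bounded in $L^6$.

Testing with $\beta_n(\varphi)^5$ and letting $n\to\infty$ gives $\|\beta(\varphi)\|_{L^6}\le\|\mu+G\|_{L^6}$. Elliptic regularity then bounds $\varphi$ in $W^{2,6}\subset C^1(\overline\Omega)$.

By Lemma 1, $\varphi\in C^{1/2}([\tau,T];L^6)$. The inequality $\|f\|_\infty\le C\|f\|_{L^6}^{3/4}\|f\|_{W^{2,6}}^{1/4}$ shows that $\varphi$ is $3/8$-Hölder continuous in time, uniformly in $x$. This implies (9). ∎

In particular, $\Sigma^\tau$ is compact.

## 3. The chemical potential at a contact point

To treat interior and boundary points together, we average in space with the resolvent

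$$
R_r=(1+r^2A)^{-1}=\int_0^\infty e^{-s}e^{-sr^2A}\,ds,\qquad 0<r\le1 .
$$

It is a contraction on $V$ and maps $H$ into $H^2(\Omega)\subset C(\overline\Omega)$. Its kernel $R_r(x,y)$ is nonnegative and has integral 1 in $y$.

The Neumann heat kernel satisfies the Gaussian bound [6, Theorem 3.2.9]

$$
0\le p_s(x,y)\le C(1+s^{-3/2})\,e^{-c|x-y|^2/s}. \tag{10}
$$

Consequently, uniformly in $r$,

$$
\int_\Omega R_r(x,y)|x-y|\,dy\le Cr,\qquad R_r(x,y)\le C_\delta\quad\text{if }|x-y|\ge\delta. \tag{11}
$$

**Lemma 3.** *For $f\in V$ and every finite Borel measure $\pi$ on $\overline\Omega$,*

$$
\int|R_rf|\,d\pi\le C\|f\|_V\left(\iint\frac{d\pi(x)\,d\pi(y)}{|x-y|+r}\right)^{1/2}. \tag{12}
$$

*In particular, $\|R_rf\|_\infty\le Cr^{-1/2}\|f\|_V$.*

*Proof.* Replacing $f$ by $|f|$, we may assume $f\ge0$. Put $h=\int R_r(x,\cdot)\,d\pi(x)\in H$. Then

$$
\int R_rf\,d\pi=(f,h)\le\|f\|_V\,\big(h,(1+A)^{-1}h\big)^{1/2}=\|f\|_V\left(\iint k_r\,d\pi\,d\pi\right)^{1/2},
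$$

where $k_r$ is the kernel of $R_r^2(1+A)^{-1}$. By (10),

$$
\begin{aligned}
k_r(x,y)&=\int_0^\infty\!\!\int_0^\infty se^{-s-\sigma}p_{sr^2+\sigma}(x,y)\,d\sigma\,ds\\
&\le C\int_0^\infty se^{-s}\Big(1+\min\Big\{\frac1{|x-y|},\frac1{r\sqrt s}\Big\}\Big)ds\le\frac C{|x-y|+r}.
\end{aligned}
$$

For the last assertion, take $\pi$ to be a Dirac mass. ∎

**Lemma 4.** *There are $r_*>0$ and $C$ with the following property. If $z_0=(x_0,t_0)\in\Sigma^\tau$ and $r\le r_*$, then for a.e. $t\in(\tau,T)$ with $|t-t_0|\le r^8$,*

$$
\varphi(z_0)\,\big(R_rv(t)\big)(x_0)\ge c_0\log\frac1r-C .
$$

*Proof.* By symmetry we may assume $\varphi(z_0)=1$. Fix $t$ and put $u=1-\varphi(t)$. By (9),

$$
0\le u(y)\le C\big(|y-x_0|+r^2\big). \tag{13}
$$

We apply $R_r$ to the identity $v=A\varphi+\beta(\varphi)-(G+\bar\mu)$ and evaluate at $x_0$. The contribution of $G+\bar\mu$ is bounded.

Since $R_r\varphi\le1$,

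$$
(R_rA\varphi)(x_0)=\frac{\varphi(x_0)-(R_r\varphi)(x_0)}{r^2}\ge-\frac{u(x_0)}{r^2}\ge-C .
$$

For the remaining term, (3) gives

$$
\beta(\varphi)\ge-c_0\log u-C_0-|\beta(\varphi)|\,\mathbf 1_{\{\varphi<0\}} .
$$

For small $r$, (13) shows that $\{\varphi(t)<0\}$ lies at a fixed positive distance from $x_0$. By (11) and Lemma 2, the last term therefore contributes a bounded amount. Finally, Jensen's inequality, (11) and (13) give

$$
\big(R_r(-\log u)\big)(x_0)\ge-\log\big((R_ru)(x_0)\big)\ge\log\frac1r-C .
$$

Adding these estimates proves the lemma. ∎

**Remark.** Lemma 4 and (11) show that $\mu$ is unbounded near every point of $\Sigma$, so contact points are true singularities. In two dimensions, Lemmas 1, 2 and 4 hold with the same proofs, while $\|R_rf\|_\infty\le C\sqrt{\log(2/r)}\,\|f\|_V$. This recovers $\Sigma=\emptyset$ in two dimensions, for every $g\in\mathcal G$.

## 4. Proof of Theorem A

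Since $\Sigma$ is a countable union of sets $\Sigma^\tau$, it suffices to prove the three assertions for $\Sigma^\tau$.

### 4.1. Averages and their increments

Put $r_k=2^{-k}$. Partition $[\tau,T]$ into finitely many intervals of equal length at most 1. Divide each into $16^k$ equal parts, and call the resulting nested partitions $\mathcal D_k$. Thus $c\,r_k^4\le|I|\le r_k^4$ for $I\in\mathcal D_k$.

Let $I_k(t)\in\mathcal D_k$ be the interval containing $t$, and let $\hat I\in\mathcal D_{k-1}$ be the parent of $I\in\mathcal D_k$. Define

$$
M_{j,k}(x,t)=\big(R_{r_j}v_{I_k(t)}\big)(x).
$$

By Lemmas 1 and 3, $|M_{0,k}|\le C$ uniformly in $k$. Since $|I_{2n}(t)|\le r_n^8$, Lemma 4 gives, with $c_1=c_0\log2$,

$$
|M_{n,2n}|\ge c_1n-C\qquad\text{on }\Sigma^\tau. \tag{14}
$$

We use two kinds of increments. In both, $I=I_k(t)$.

*Time step.* By (5) and Jensen's inequality,

$$
M_{j,k}-M_{j,k-1}=R_{r_j}w^I,\qquad w^I=v_I-v_{\hat I},\qquad \|w^I\|_V^2\le16\,\nu(\hat I). \tag{15}
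$$

*Space step.* We have $R_{r_j}-R_{r_{j-1}}=3r_j^2R_{r_j}R_{r_{j-1}}A$ and $Av=-\partial_t\varphi$. Therefore

$$
\begin{gathered}
M_{j,k}-M_{j-1,k}=R_{r_j}w^I,\qquad w^I=-3r_j^2R_{r_{j-1}}(\partial_t\varphi)_I,\\
\|w^I\|_V^2\le C\,16^{k-j}\int_I\|\partial_t\varphi\|_V^2 .
\end{gathered} \tag{16}
$$

### 4.2. Proof of (a)

Suppose that a probability measure $\lambda$ on $\Sigma^\tau$ satisfies (4).

**Step 1: $\lambda$ gives no mass to any time slice.** Let $\pi$ be the restriction of $\lambda$ to $\{t=t_0\}$, viewed as a measure on $\overline\Omega$. By (4), it has finite Newtonian energy. Since $v\in L^\infty(\tau,T;V)$, (12) and (14) give

$$
(c_1n-C)\,\pi(\overline\Omega)\le\int|M_{n,2n}(x,t_0)|\,d\pi(x)\le C
$$

for all $n$. Hence $\pi=0$.

It follows that $\lambda\otimes\lambda$ gives no mass to $\{t=t'\}$. By (4) and dominated convergence,

$$
e_k:=\iint_{|t-t'|\le r_k^4}\frac{d\lambda(z)\,d\lambda(z')}{d(z,z')}\longrightarrow0 . \tag{17}
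$$

**Step 2: the averages grow sublinearly.** Join $(0,0)$ to $(n,2n)$ by the path of indices

$$
(0,0),(0,1),(1,1),(1,2),\dots,(n,n),(n,n+1),\dots,(n,2n).
$$

Every step ends at a pair $(j,k)$ with $j\le k$, and the space steps end at pairs with $j=k$. By (5), (15) and (16), each increment has the form $R_{r_j}w^{I_k(t)}$ with

$$
\sum_{I\in\mathcal D_k}\|w^I\|_V^2\le C .
$$

For $I\in\mathcal D_k$, let $\pi_I$ be the spatial projection of the restriction of $\lambda$ to $\overline\Omega\times I$. If $t,t'\in I$, then $d(z,z')\le|x-x'|+r_j$. So (12) and the Cauchy–Schwarz inequality give

$$
\int\big|(R_{r_j}w^{I_k(t)})(x)\big|\,d\lambda(x,t)
\le C\sum_{I\in\mathcal D_k}\|w^I\|_V\left(\iint\frac{d\pi_I(x)\,d\pi_I(x')}{|x-x'|+r_j}\right)^{1/2}\le Ce_k^{1/2}.
$$

For each $k$, at most two steps end at a pair with second index $k$. Summing along the path and using (14) and (17), we obtain

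$$
c_1n-C\le\int|M_{n,2n}|\,d\lambda\le C+C\sum_{k=1}^{2n}e_k^{1/2}=o(n).
$$

This is a contradiction.

**Step 3: dimension.** Suppose that $\mathcal H^s_d(\Sigma^\tau)>0$ for some $s>1$. Frostman's lemma for compact metric spaces [13, Theorem 8.17] gives a nonzero finite measure on $\Sigma^\tau$ for which balls of radius $\rho$ have mass at most $C\rho^s$. Such a measure satisfies (4). Hence $\dim_d\Sigma^\tau\le1$.

### 4.3. Proof of (b)

Suppose that the spatial projection of $\Sigma^\tau$ carries a probability measure $\pi$ of finite Newtonian energy. The function

$$
t(x)=\min\{t:(x,t)\in\Sigma^\tau\}
$$

is lower semicontinuous, hence Borel. The image of $\pi$ under $x\mapsto(x,t(x))$ satisfies (4), because $d(z,z')\ge|x-x'|$. This contradicts (a).

### 4.4. Proof of (c)

We use two standard density facts [9, §2.4; 13, Chapter 6]. For a finite measure $\nu$ on $\mathbb R$,

$$
\limsup_{h\to0}h^{-1/4}\nu([t-h,t+h])<\infty\qquad\text{for }\mathcal H^{1/4}\text{-a.e. }t .
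$$

For a finite absolutely continuous measure, this upper density is zero for $\mathcal H^{1/4}$-a.e. $t$.

Thus, for $\mathcal H^{1/4}$-a.e. $t\in[\tau,T]$, there is $\Lambda<\infty$ such that

$$
\nu(I_k(t))\le\Lambda r_k\ \text{ for all }k,\qquad 
\varepsilon_k:=\Big(r_k^{-1}\int_{I_k(t)}\|\partial_t\varphi\|_V^2\Big)^{1/2}\to0 .
$$

Fix such a $t$, and suppose that $(x,t)\in\Sigma^\tau$. At this point, (15), (16) and the pointwise bound in Lemma 3 give

$$
|M_{j,k}-M_{j,k-1}|\le C\Lambda^{1/2}2^{-(k-j)/2},\qquad 
|M_{j,k}-M_{j-1,k}|\le C\,2^{3(k-j)/2}\varepsilon_k .
$$

Fix $N$. For $n>N$, use the path

$$
(0,N),(0,N+1),(1,N+1),\dots,(n,n+N),(n,n+N+1),\dots,(n,2n).
$$

Its time steps end at pairs with $k-j>N$, and its space steps end at pairs with $k-j=N$. Hence

$$
c_1n-C\le|M_{n,2n}(x,t)|\le C+Cn\Lambda^{1/2}2^{-N/2}+C\,2^{3N/2}\sum_{k\le2n}\varepsilon_k ,
$$

with $C$ independent of $n$ and $N$. Divide by $n$, let $n\to\infty$, and then let $N\to\infty$. This gives $c_1\le0$, a contradiction. Theorem A is proved. ∎

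## 5. Proof of Theorem B

It suffices to treat $\kappa=0$. For general $\kappa$, replace the resulting control $g$ by $g-\kappa\varphi$, which again lies in $\mathcal G$.

We start from a constant equilibrium. Inside small cylinders, we use a bounded force to replace it by a constant equilibrium that is 64 times closer to the pure phase. We then repeat the operation inside these cylinders.

### 5.1. A Cantor set

The *core* and the *halo* with centre $(x,t)$ and radius $\rho$ are, respectively,

$$
\overline B_\rho(x)\times[t-\rho^4,t+\rho^4],\qquad B_{2\rho}(x)\times(t-2\rho^4,t+2\rho^4).
$$

Enumerate $\{-1,1\}^3$ as $\xi_1,\dots,\xi_8$. The eight *children* of this core have radius $\rho/8$ and centres

$$
\Big(x+\frac\rho3\,\xi_i,\ t+\frac i{10}\,\rho^4\Big),\qquad i=1,\dots,8 .
$$

Their halos lie in the parent core, since $\sqrt3/3+1/4<1$. These halos have pairwise disjoint space projections and pairwise disjoint time projections.

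Generation 0 is a single core in $Q$, of small radius $\rho_0$ to be fixed below. To form generation $k\ge1$, keep all eight children of each core of generation $k-1$, unless $k$ is a perfect square. In that case keep only one child of each core.

Generation $k$ then consists of $N_k$ cores of radius $\rho_k$, where

$$
\rho_k=8^{-k}\rho_0,\qquad N_k=8^{k-\lfloor\sqrt k\rfloor},\qquad \sum_k(N_k\rho_k)^{1/2}<\infty. \tag{18}
$$

Let $E$ be the set of points that lie in a core of every generation. It is compact and has Lebesgue measure zero.

Give $E$ the probability measure that assigns mass $1/N_k$ to each core of generation $k$. A spatial set of diameter less than $\rho_k$ meets the projection of at most one such core. The same holds for a set of times of diameter less than $\rho_k^4$.

For each $s<1$ we have $1/N_k\le C_s\rho_{k+1}^s$. By the mass distribution principle, the space projection of $E$ has dimension at least 1 and the time projection has dimension at least $1/4$. In particular, $\dim_dE\ge1$.

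### 5.2. Smooth approximations

Choose a radial $f\in C_c^\infty(B_2)$ with $f=1$ on $B_1$, $f\le1$ and $\int f=0$. By Newton's theorem there is $\zeta\in C_c^\infty(B_2)$ with $\Delta\zeta=f$. Choose $\chi\in C_c^\infty(-2,2)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. Put

$$
P(y,s)=\zeta(y)\chi(s),\qquad S(y,s)=s\,\chi(s)\,\chi(|y|).
$$

Both functions are supported in the unit halo, and $\Delta P\le1$ everywhere. On the unit core,

$$
\Delta P=1,\qquad\partial_sP=0,\qquad\Delta S=0,\qquad\partial_sS=1. \tag{19}
$$

Set

$$
K=1+b\log(128)\,\|\Delta S\|_\infty,\qquad a_k=K\rho_k^2,\qquad \gamma_k=\beta(1-a_k)-\beta(1-a_{k-1}).
$$

We require $a_0\le1$. Then $0<\gamma_k\le b\log128$.

For $k\ge1$, let $(x_i,t_i)$ be the centres of generation $k$, and define

$$
Z_k(x,t)=\rho_k^4\sum_{i=1}^{N_k}\big(63K\,P+\gamma_kS\big)\Big(\frac{x-x_i}{\rho_k},\frac{t-t_i}{\rho_k^4}\Big).
$$

Now put

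$$
\varphi_n=1-a_0+\sum_{k=1}^n\Delta Z_k,\qquad \mu_n=\beta(1-a_0)+\sum_{k=1}^n\partial_tZ_k .
$$

These functions are smooth, are constant near $\partial Q$, and satisfy $\partial_t\varphi_n=\Delta\mu_n$. Since $a_{k-1}-a_k=63K\rho_k^2$, induction and (19) give

$$
\varphi_n=1-a_n,\qquad \mu_n=\beta(1-a_n)\qquad\text{on the cores of generation }n. \tag{20}
$$

On a halo of generation $n\ge1$, in the rescaled variables $(y,s)$,

$$
1-\varphi_n=\rho_n^2U_n,\qquad U_n=64K-63K\Delta P-\gamma_n\Delta S .
$$

By the choice of $K$, we have $1\le U_n\le C_2$. The constant $C_2$, and bounds for all derivatives of $U_n$, are independent of $n$ and $\rho_0$. We fix $\rho_0$ so small that also $C_2\rho_0^2\le1$. Then $0\le\varphi_n<1$ on $\overline Q$.

### 5.3. The control

Define

$$
g_n=-\Delta\varphi_n+\beta(\varphi_n)-\mu_n,\qquad h_n=g_n-g_{n-1}.
$$

Then $g_0=0$, and $(\varphi_n,\mu_n)$ solves (1) with control $g_n$. By (20), $g_n$ vanishes on the cores of generation $n$.

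Consequently $h_n$ is supported in the halos of generation $n$ and vanishes on the cores of that generation. The sets $\{h_n\ne0\}$ are therefore pairwise disjoint.

On a halo of generation $n$, formula (2) gives

$$
h_n=\Delta_yU_n+b\log\frac{64K}{U_n}+b\log\frac{2-\rho_n^2U_n}{2-a_{n-1}}-63K\,\partial_sP-\gamma_n\,\partial_sS .
$$

Hence $|h_n|\le C$ and $|\partial_th_n|\le C\rho_n^{-4}$. The halos of one generation occupy disjoint time intervals, so

$$
\int_0^T\|\partial_th_n\|_{L^{6/5}(\Omega)}^2\,dt\le CN_n\,\rho_n^4\,\rho_n^{-8}\,\rho_n^5=CN_n\rho_n .
$$

By (18) and the embedding $L^{6/5}(\Omega)\subset V^*$, the series $g=\sum_nh_n$ converges in $H^1(0,T;V^*)$. Its sum is bounded, because the sets $\{h_n\ne0\}$ are disjoint. Thus $g\in\mathcal G$.

### 5.4. The limit

We have

$$
|\Delta Z_k|+|\nabla\Delta Z_k|\le C\rho_k,\qquad \sup_t\|\partial_tZ_k(t)\|_V\le C\rho_k^{1/2}.
$$

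So $\varphi_n\to\varphi$ in $C([0,T];C^1(\overline\Omega))$ and $\mu_n\to\mu$ in $C([0,T];V)$. The limits satisfy $\partial_t\varphi=-A\mu$ and $\varphi(0)=1-a_0$.

Near any point outside $E$, the functions $\varphi_n,\mu_n,g_n$ are eventually independent of $n$. Hence $\varphi,\mu,g$ are smooth outside $E$, and $0\le\varphi<1$ there. On $E$, (20) gives $\varphi=1$.

The functions $\Delta^2Z_k$ are uniformly bounded and are nonzero on disjoint sets. So $\Delta\varphi_n$, like $g_n$, converges boundedly almost everywhere. It follows that

$$
\beta(\varphi_n)=\mu_n+g_n+\Delta\varphi_n
$$

converges in $L^2(Q)$, and its limit is $\beta(\varphi)$.

Thus $(\varphi,\mu)$ is a weak solution with control $g$, and $\Sigma=E$. Section 5.1 gives the lower bounds on the three dimensions, and Theorem A gives the upper bounds. ∎

## 6. Applications

### 6.1. Separation outside a fixed set of zero capacity

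**Corollary 5.** *Let $\varphi$ be a global weak solution of (1)–(2) with $g=0$, and let $\tau>0$. There is a compact set $K_\tau\subset\overline\Omega$ of zero Newtonian capacity such that, for every open set $O\supset K_\tau$,*

$$
\sup\{|\varphi(x,t)|:x\in\overline\Omega\setminus O,\ t\ge\tau\}<1 .
$$

*Proof.* By Abels and Wilke [1], there are $T>\tau$ and $\delta>0$ with $|\varphi|\le1-\delta$ for $t\ge T$. Let $K_\tau$ be the spatial projection of $\Sigma\cap\{\tau\le t\le T\}$. Apply Theorem A(b) and use the continuity of $\varphi$. ∎

### 6.2. The conserved Caginalp system

**Corollary 6.** *Let $\ell\in\mathbb R$ and $f\in L^\infty(Q)$. Suppose that $(\varphi,\mu)$ is a weak solution of (1) with $g=\ell\vartheta$, where $\vartheta\in L^2(0,T;V)\cap H^1(0,T;V^*)$ solves*

$$
\partial_t\vartheta+\ell\,\partial_t\varphi+A\vartheta=f .
$$

*Then all conclusions of Theorem A hold.*

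*Proof.* Lemma 1 gives $\partial_t\varphi\in L^2(\tau,T;L^6)$ for every $\tau>0$. By (10), $e^{-sA}$ maps $L^6$ to $L^\infty$ with norm at most $C(1+s^{-1/4})$, which is square integrable on $(0,T)$. Duhamel's formula from time $\tau$ shows that $\vartheta$ is bounded for $t\ge2\tau$. Apply Theorem A on $(2\tau,T)$ and let $\tau\to0$. ∎

### 6.3. Optimality conditions without a separation hypothesis

Let $\mathcal U\subset\mathcal G$ be convex, and fix an initial datum. Suppose that each $g\in\mathcal U$ has a weak solution $\varphi^g$ with this datum. It is unique, by the monotonicity estimate used below. For $\varphi_Q\in L^2(Q)$ and $\alpha\ge0$, consider

$$
J(g)=\tfrac12\|\varphi^g-\varphi_Q\|_{L^2(Q)}^2+\tfrac\alpha2\|g\|_{L^2(Q)}^2 .
$$

**Proposition 7.** *Let $g^*$ minimize $J$ on $\mathcal U$, with state $\varphi$ and contact set $\Sigma$. There is $q\in L^2(0,T;V_0)$ such that*

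$$
\int_Q(q+\alpha g^*)(g-g^*)\ge0\qquad\text{for all }g\in\mathcal U,
$$

*and*

$$
\int_Q\Big(q\,\mathcal N\partial_t\psi+\nabla q\cdot\nabla\psi+(\beta'(\varphi)-\kappa)\,q\psi\Big)=\int_Q(\varphi-\varphi_Q)\psi
$$

*for every $\psi\in C^\infty(\overline Q)$ that has zero spatial mean and vanishes near $\Sigma\cup\{t=0\}$.*

The second identity is the usual adjoint equation, in weak form, outside $\Sigma$. By Theorem A, the excluded set has parabolic dimension at most 1. Uniqueness of $q$ is not asserted.

*Proof.* Put $X=L^2(0,T;V_0)$ and

$$
L\psi=\mathcal N\partial_t\psi+A\psi+(\beta'(\varphi)-\kappa)\psi\in X^* .
$$

Let $h\in\mathcal U-g^*$. For small $\varepsilon>0$, put $\varphi_\varepsilon=\varphi^{g^*+\varepsilon h}$ and $y=\varphi_\varepsilon-\varphi-\varepsilon\psi$.

On the support of $\psi$, the state $\varphi$ is uniformly separated from $\pm1$. Hence, in $X^*$,

$$
\mathcal N\partial_ty+Ay+\beta(\varphi_\varepsilon)-\beta(\varphi+\varepsilon\psi)-\kappa y=\varepsilon(h-L\psi)+o(\varepsilon),\qquad y(0)=0 .
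$$

Test with $y$. Monotonicity of $\beta$, the inequality $\|y\|^2\le\|y\|_*\|\nabla y\|$, and Gronwall's lemma give

$$
\|y\|_{L^2(Q)}\le C\varepsilon\|h-L\psi\|_{X^*}+o(\varepsilon),
$$

with $C$ independent of $h$ and $\psi$. Divide the inequality $J(g^*+\varepsilon h)-J(g^*)\ge0$ by $\varepsilon$ and let $\varepsilon\to0$. For all $h$ and $\psi$ we obtain

$$
0\le\int_Q(\varphi-\varphi_Q)\psi+\alpha\int_Qg^*h+\max_{\|q\|_X\le C'}\langle h-L\psi,q\rangle ,
$$

where $C'=C\|\varphi-\varphi_Q\|_{L^2(Q)}$.

The expression is affine in $(h,\psi)$, which ranges over a convex set. It is affine and weakly continuous in $q$, which ranges over a weakly compact ball. By the minimax theorem, a single $q$ works for all $(h,\psi)$.

Taking $\psi=0$ gives the variational inequality. Taking $h=0$ and $\pm\psi$ gives the adjoint equation. ∎
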